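# Spectral Properties of the Anderson Impurity Model in the Kondo Limit: Exact Vertex Corrections and the Failure of Finite Conserving Approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The auxiliary and physical Green's functions of the $N$-fold degenerate $U=\infty$ Anderson model are determined at $T=0$ in the Kondo limit $J=\Delta/\pi|\epsilon_d|\to0$, with controlled errors, down to the Kondo scale $T_K$. Numerical work has indicated that the non-crossing approximation (NCA) describes the auxiliary particles correctly on these scales, and errs mainly by omitting the vertex in the convolution formula. We obtain both errors in closed form. The vertex is the larger error at the onset of the Kondo regime. At $T_K$, however, the exact slave-boson spectrum carries a factor of order $J^{2/N^2}$ which the NCA lacks, and the vertex is of order $J^{-2/N^2}$. The success of the NCA therefore rests on a cancellation. We also solve the Kondo limit of the conserving skeleton expansion to all orders. No finite set of skeleton diagrams, with any weights, gives the slave-boson propagator to within a bounded factor above $T_K$. The third-order approximation loses both the Kondo scale and spectral positivity.

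## I. Introduction

Self-consistent expansions in the hybridization are widely used for strongly correlated impurities, because they extend readily to complicated local Hamiltonians. They are formulated with auxiliary particles [1], and their lowest order is the NCA [2]. Its failure far below $T_K$ is well documented [2,3]. At and above $T_K$ it is generally trusted.

Costi, Kroha and Wölfle [4] tested the NCA against the numerical renormalization group for $N=2$. They concluded that its auxiliary spectral functions are essentially correct down to $T_K$. They attributed the error in the $d$-electron spectrum mainly to the vertex omitted when these functions are convolved, and proposed conserving approximations with vertex terms as the remedy.

The conserving T-matrix approximation (CTMA) followed [5], and was argued to reproduce the exact weak-coupling flow [6]. Fischer argued that higher skeleton diagrams change neither the energy scales of the NCA nor its qualitative behaviour [7]. The expansion has now been evaluated through fifth order [8]. Its known limitations mainly concern the Fermi liquid regime. There the exact threshold exponents are known [4,9], power counting indicates that finite orders retain the NCA exponents [10], and numerical convergence is slow [8].

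Here we carry out the comparison of Ref. [4] analytically, for every $N$, and extend it to all finite conserving approximations. We find that these schemes already fail above $T_K$, as a result of a logarithmic anomalous dimension of the slave boson.

Several ingredients are classical. The flow of the exchange coupling, and the resulting tail of the $d$ spectrum, are those of poor man's scaling [11]. Leading logarithms were summed by parquet methods in Ref. [12], and fractional powers of the logarithm occur in Yoshimori's singlet amplitude for the $s$–$d$ model [13]. We control the errors by iterating perturbation theory in an infrared cutoff, following Pizzo [14], and we treat diagrams by Hepp's sectors [15]. To our knowledge the nonperturbative error bounds, the vertex formula and the results on conserving approximations are new.

Section II defines the quantities studied, Section III gives the results, and Section IV discusses their scope. The estimates are proved in three appendices.

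## II. Formulation

### A. Model and Green's functions

The Hamiltonian is

$$H=H_c+\epsilon_d\sum_\sigma f^\dagger_\sigma f_\sigma+\sum_\sigma(d^\dagger_\sigma\psi_\sigma+\psi^\dagger_\sigma d_\sigma),\qquad d_\sigma=b^\dagger f_\sigma,\quad \psi_\sigma=\sqrt\Gamma\int_{-D}^{D}d\epsilon\,c_{\epsilon\sigma}.\tag{1}$$

Here $H_c$ is the excitation energy of a flat half-filled band, $\sigma=1,\dots,N$ with $N\ge2$, and $\Gamma=\Delta/\pi$. We keep the sectors $Q=0,1$ of $Q=b^\dagger b+\sum f^\dagger_\sigma f_\sigma$. Band integrals stand for sums on a uniform mesh, whose spacing is sent to zero first.

The Kondo limit is $J=\Gamma/|\epsilon_d|\to0$ at fixed $N$, $D$ and $\epsilon_d<0$. Constants may depend on $N$ and $D/|\epsilon_d|$, but never on $J$. We put $\Lambda_0=\min(D,|\epsilon_d|)$.

Let $\Phi_0$ and $\Phi_1$ be the ground states of the two sectors, averaged over any degeneracy. Let $E_0$ be the threshold energy, so that $\bar H=H-E_0Q\ge0$. For $x=f_\sigma,b$ define

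$$G_x^+(\tau)=\langle\Phi_0|x\,e^{-\tau\bar H}x^\dagger|\Phi_0\rangle,\qquad G_x^-(\tau)=\langle\Phi_1|x^\dagger e^{-\tau\bar H}x|\Phi_1\rangle .\tag{2}$$

Define $G_d^\pm$ likewise, with $x=d_\sigma$ and $\Phi_1$ in both places. These are the Laplace transforms of the functions $A^\pm_{f,b}$ of Ref. [4] and of the two sides of $\rho_d$. The convolution formula becomes a product in imaginary time, so the correction it omits is the vertex factor

$$\mathcal V^\pm(\tau)=\frac{G_d^\pm(\tau)}{G_f^\pm(\tau)\,G_b^\mp(\tau)}.\tag{3}$$

Below threshold we also use the propagators $R_x(\omega)=\langle\Phi_0|x(H-\omega)^{-1}x^\dagger|\Phi_0\rangle$.

### B. Running couplings

Let $H_\Lambda$ be $H$ without the modes $|\epsilon|<\Lambda$, with the ground state energy of each $Q$ sector subtracted. Appendix A shows that, while the coupling is weak, its ground states are the Fermi sea (again written $\Phi_0$) and an $SU(N)$ multiplet $\Psi_\sigma$ with one more fermion. Let $P$ project onto these states.

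For $X,Y\in\{d_\sigma,d^\dagger_\sigma,b,b^\dagger\}$, conservation of $Q$ and of fermion number gives $PXP=0$. We may therefore define

$$t(X,Y)=\Gamma\,PXH_\Lambda^{-1}YP .$$

With $e_{\sigma\sigma'}=|\Psi_\sigma\rangle\langle\Psi_{\sigma'}|$, symmetry fixes the forms

$$\Theta_{\sigma\sigma'}\equiv t(d^\dagger_\sigma,d_{\sigma'})-t(d_{\sigma'},d^\dagger_\sigma)=j\,e_{\sigma\sigma'}-v\,\delta_{\sigma\sigma'},$$
$$t(d_\sigma^\dagger,b^\dagger)=y\,|\Psi_\sigma\rangle\langle\Phi_0|,\qquad t(b,b^\dagger)=g\,|\Phi_0\rangle\langle\Phi_0| ,\tag{4}$$

where the first line acts on the multiplet. Thus $j(\Lambda)$ is the running exchange coupling. We define $T_K$ as the first scale $\Lambda_0e^{-n}$, $n=1,2,\dots$, at which $j$ reaches a fixed small number $j_*$.

### C. Conserving approximations

A self-energy diagram of order $k$ has $2k$ vertices, joined in pairs by $k$ conduction lines. The segments between consecutive vertices alternate between $f$ and $b$. A line *covers* the segments between its ends. The diagram is a *skeleton* if no proper run of consecutive vertices is paired entirely within itself.

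At $T=0$ the self-consistent equations are [2]

$$R_b^{-1}=-\omega-\Sigma_b,\qquad R_f^{-1}=\epsilon_d-\omega-\Sigma_f,$$
$$\Sigma_x(\omega)=\sum_{\mathcal G}w_{\mathcal G}\,\chi_{\mathcal G}\,\Gamma^k\int_{[0,D]^k}d^k\epsilon\prod_iR_{x_i}(\omega-E_i).\tag{5}$$

The sum runs over skeleton diagrams and the product over their segments. The energy $E_i$ is the total energy of the lines covering segment $i$. The factor $\chi_{\mathcal G}$ is the fermionic sign times the flavour multiplicity.

We call an approximation *finite* if the real weights $w_{\mathcal G}$ are independent of $J$ and only finitely many are nonzero. This includes every generating functional with finitely many diagrams. The approximation of order $m$ has $w_{\mathcal G}=1$ for $k\le m$, and the NCA is $m=1$.

Different approximations have different thresholds, so we compare them at equal $R_f$. The variables are

$$\eta=1/R_f,\qquad \ell=J\ln(\Lambda_0/\eta),\qquad r=|\epsilon_d|R_b .\tag{6}$$

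## III. Results

### A. Exact auxiliary and physical Green's functions

Write $\simeq$ for equality up to a factor $1+O(j^{1/20})$, and put

$$\gamma=2/N^2,\qquad F(s)=(s\,e^{1-s})^{\gamma}.$$

**Theorem 1.** *Let $j_*$, and then $J$, be sufficiently small. For $1/(JD)\le\tau\le1/T_K$, put $j=j(1/\tau)$ and $s=J/j$. Then*

$$s=1-NJ\ln(D\tau)+O(J^{1/6}),\tag{7}$$
$$G_f^+\simeq NG_f^-\simeq1,\qquad G_b^+\simeq NG_b^-\simeq\frac{Nj^2}{\Gamma\tau}F(s),\tag{8}$$
$$G_d^\pm\simeq\frac{j^2}{\Gamma\tau}\Big[1-\frac{1-s^2}{N^2}\Big].\tag{9}$$

*At $\omega=E_0-1/\tau$ one has $R_f\simeq\tau$ and $|\epsilon_d|R_b\simeq r_{\rm ex}$, where*

$$r_{\rm ex}=1+\int_s^1\frac{F(u)}{u^2}\,du .\tag{10}$$

The proof occupies Appendices A and B. By (7), $T_K$ corresponds to $\ell=1/N$ in the limit, and $s\to1-N\ell$. Note that $r_{\rm ex}$ lies between constant multiples of $s^{-1+\gamma}$.

As $j\to0$, the continuity theorem for Laplace transforms converts (8) and (9) into spectral densities. For example, $\Gamma A_b^+(\omega)\sim Nj^2F(s)$, averaged over any window of fixed relative width. For $N=2$ and $s\to0$, Eq. (9) gives the familiar tail $\pi\Delta\rho_d\sim3\pi^2/[16\ln^2(\omega/T_K)]$.

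### B. Comparison with the NCA and size of the vertex

In the NCA, $\partial_\omega\Sigma_b=N\Gamma[R_f(\omega)-R_f(\omega-D)]$. This gives $r\to1/s$, a special case of Theorem 2 below, and the usual tail $\Gamma A_b^+\sim NJ^2/s^2$. At fixed $s>0$ the exact slave-boson spectrum is therefore $F(s)$ times the NCA one.

The vertex follows from (3), (8) and (9):

$$\boxed{\;\mathcal V^\pm\simeq\frac{1-(1-s^2)/N^2}{(s\,e^{1-s})^{2/N^2}}\;}\tag{11}$$

For $N=2$ these formulas give the following values.

| $s$ | 1 | 0.5 | 0.3 | 0.1 | 0.01 |
|---|---|---|---|---|---|
| Slave-boson factor $F$ | 1 | 0.91 | 0.78 | 0.50 | 0.16 |
| Vertex factor $\mathcal V$ | 1 | 0.89 | 0.99 | 1.52 | 4.57 |

For small $1-s$, we have $F\approx1-(1-s)^2/N^2$ and $\mathcal V\approx1-2(1-s)/N^2$. The auxiliary function is then the more accurate ingredient, and the vertex lowers the spectrum. This is the pattern observed in Ref. [4].

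The pattern does not persist. For $N=2$ the vertex correction changes sign near $s=0.3$, and as $s\to0$ both errors grow without bound. Their product $F\mathcal V$ nevertheless stays between $1-N^{-2}$ and 1.

The conclusion extends below $T_K$. Each $G(\tau)$ is decreasing and log-convex, and by Theorem 1 it changes by a bounded factor between $\tau=1/2T_K$ and $1/T_K$. For $\tau\ge1/T_K$ it therefore lies between $G(1/T_K)e^{-C\tau T_K}$ and $G(1/T_K)$. Since $s\approx J/j_*$ at $T_K$,

$$J^{-\gamma}e^{-C\tau T_K}\le\mathcal V^\pm(\tau)\le J^{-\gamma}e^{C\tau T_K},\qquad\tau\ge1/T_K .\tag{12}$$

For $N=2$ the vertex is thus of order $\sqrt{|\epsilon_d|/\Delta}$ throughout the crossover.

Consider now the spectral weight in $|\omega|<MT_K$, for a large fixed $M$. For the convolution of the *exact* auxiliary functions it is at most

$$e^M(G_f^+G_b^-+G_f^-G_b^+)(1/T_K)=O(J^\gamma T_K/\Gamma).$$

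The true weight is at least $G_d^+(1/T_K)-e^{-M/2}G_d^+(1/2T_K)$, which is of order $T_K/\Gamma$. **Without the vertex, exact auxiliary functions recover only a fraction $O(J^{2/N^2})$ of the Kondo resonance.**

### C. Conserving approximations of arbitrary order

Order the lines of a diagram for $\Sigma_b$ by decreasing energy, and call the earlier lines *harder*. The ordering is *leading* if each line covers exactly one $f$ segment not covered by harder lines. Let $m_n$ be the number of $b$ segments first covered by the $n$th line, and define

$$S[r](\ell)=\sum_{\mathcal G}w_{\mathcal G}\chi_{\mathcal G}\sum_{\rm leading}\ \int_{0<\ell_1<\dots<\ell_k<\ell}\ \prod_{n=1}^k r(\ell_n)^{m_n}\,d\ell_n .\tag{13}$$

**Theorem 2.** *For any finite approximation, $r(\ell)$ converges as $J\to0$ to the unique solution of*

$$1/r=1-S[r].\tag{14}$$

*The convergence is locally uniform for $\ell>0$, as long as that solution is finite. With weights $w_{\mathcal G}=\lambda^{k-1}$, the sum (13) over all skeleton diagrams is the power series in $\lambda$ determined by*

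$$a'=Na^2+2ph,\qquad p'=(a+h)^2,\qquad Z'=(Na-p)Z,\qquad S'=NZ^2,\tag{15}$$

*where $h=\lambda Z^2r$, and $a=p=S=0$, $Z=1$ at $\ell=0$.*

The proof is in Appendix C. The approximation of order $m$ is obtained by expanding $Z^2$ through $\lambda^{m-1}$ and setting $\lambda=1$.

The untruncated system provides a check. At $\lambda=1$ it gives $(a+h)'=N(a+h)^2$, $(Zr)'=[N(a+h)-p]Zr$ and $r'=N(Zr)^2$. Its solution is (10), which Appendices A and B derive without diagrams.

**Theorem 3.** *For every finite approximation and every $M>1$ there is an $\ell_M<1/N$ with the following property. For all sufficiently small $J$, the ratio of the approximate to the exact $R_b$ leaves $[1/M,M]$ at some $\ell\le\ell_M$, that is, at an energy far above $T_K$.*

*Proof.* By Theorems 1 and 2 it suffices to show that $\ln(r/r_{\rm ex})$ is unbounded for the solution of (14) on $\ell<1/N$. This is clear if $r/r_{\rm ex}$ is unbounded above. Suppose instead that $r\le Cs^{-1+\gamma}$ throughout, with $s=1-N\ell$.

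A diagram of order $k$ has $k-1$ segments of type $b$. In a leading ordering the $n$ hardest lines cover at least $n$ of them, for $n<k$ (Appendix C). Hence $m_k=0$, and the last $q$ of the exponents $m_1,\dots,m_{k-1}$ sum to at most $q$. Each term of $S'$ is bounded by a multiple of

$$\int_{1>s_1>\dots>s_{k-1}>0}\ \prod_{n<k} s_n^{-(1-\gamma)m_n}\,ds_n .$$

This converges, because integration over the last $q$ variables produces a power of at least $q-(1-\gamma)q>0$.

Thus $1/r$ is Lipschitz up to $s=0$. If it vanished there, we would have $1/r\le C's$, contradicting $1/r\ge s^{1-\gamma}/C$. So $r$ stays bounded, and $r/r_{\rm ex}\to0$. ∎

### D. The third-order approximation and the CTMA

At $U=\infty$ there is no skeleton diagram with $k=2$, so the first correction to the NCA has $m=3$. From (15), $Z^2=1-2\lambda^2\iint r^2+O(\lambda^3)$. The function $U=1/r$ then obeys

$$U'''=2N/U^2,\qquad U(0)=1,\quad U'(0)=-N,\quad U''(0)=0 .\tag{16}$$

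Since $U''>0$ for $\ell>0$, we have $U'\ge-N$. A first zero at $\ell_0$ would imply $U\le N(\ell_0-\ell)$. Integrating (16) twice would then give $U'\to+\infty$ as $\ell\to\ell_0$, which is impossible for a positive function tending to zero. The solution is therefore positive for all $\ell$. As $U''$ increases, $U'$ eventually becomes positive, so $r$ passes through a finite maximum and then decreases.

Theorem 2 now has two consequences for small $J$.

1. The third-order solution remains at weak coupling, $\Gamma R_b=O(J)$, down to $\eta=D(T_K/D)^M$ for any fixed $M$. It misses the Kondo scale altogether.
2. There is an interval below threshold on which $R_b(\omega)$ decreases. It cannot be the transform of a nonnegative spectral density.

The CTMA consists of the NCA diagram and two infinite families of rings [5,6]. In one family every line covers $bfb$, and in the other every line covers $fbf$. We take its Kondo limit diagram by diagram, without proving that the limit commutes with the infinite sum.

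With $u_\pm(0)=0$ and $S'(0)=N$, Appendix C gives

$$u_\pm'=(r\pm u_\pm)^2,\qquad S''=N[(N-1)u_+-(N+1)u_-].\tag{17}$$

Suppose the solution has no singularity before $\ell=1/N$. Then $u_+'\ge u_+^2$ forces $u_+\le N/s$. Since $u_-\ge0$, it follows that $S'\le C(1+|\ln s|)$. If $r\to\infty$, then $1/r\le Cs(1+|\ln s|)$ and $r/r_{\rm ex}\to\infty$. Otherwise $\liminf r/r_{\rm ex}=0$.

At the level of leading logarithms, the CTMA thus either becomes singular too early or fails in the sense of Theorem 3. The flow equation of Ref. [6] adds the two scattering channels at every step. That generates diagrams in which the channels are nested, and these are absent from the CTMA functional.

## IV. Discussion and Conclusions

Equations (8) and (11) give exact expressions for the two errors separated numerically in Ref. [4]. They confirm that work's diagnosis at the onset of the Kondo regime. Deeper in that regime both errors diverge, and they nearly cancel. Replacing the NCA auxiliary functions by exact ones, without also supplying the vertex, would remove the Kondo resonance.

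Adding finitely many vertex diagrams cannot produce the correct slave boson, and the first such diagram removes the Kondo scale. The nested two-channel sum (15) does produce it. These four equations give a simple test for any proposed resummation.

Our results are asymptotic in $J$, and concern $U=\infty$, a flat band and $T=0$. The effect develops as $J^{2/N^2}$, so the parameters of Ref. [4] need not be in the asymptotic range. Theorem 3 concerns the slave-boson propagator, and errors may still cancel in physical quantities, as they do in the NCA. We have not determined the full range of $\ell$ in which the approximations converge as $m\to\infty$.

## Appendix A: Flow of the couplings

Put $\bar P=1-P$ and

$$|X|_\Lambda=\sqrt{\Gamma\Lambda}\;\big\|(H_\Lambda+\Lambda)^{-1/2}X(H_\Lambda+\Lambda)^{-1/2}\big\|,\qquad\mu=|d_\sigma|_\Lambda .$$

We prove the following by induction on decreasing $\Lambda$, as long as $j\le2j_*$. The large constant $A$ is fixed before $j_*$.

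- **(a)** The ground states are as in Section II B, and all other levels of $H_\Lambda$ lie above $\Lambda/2$.
- **(b)** $\mu^2\le Aj$ and $|b|_\Lambda^2\le Ag$.
- **(c)** $|v|\le j$ and $A^{-1}\le y^2/(jg)\le A$.

For $\Lambda_0/2\le\Lambda\le\Lambda_0$, the hybridization is a bounded perturbation of relative size $\sqrt J$. Then (a)–(c) hold, with $j,y,g=J+O(J^2)$ and $v=O(J^2)$.

**Adding a shell.** Let $\Lambda'=\rho\Lambda$ with $\mu\ll\rho\le1/2$. Let $K\ge0$ be the excitation energy of the modes $\Lambda'<|\epsilon|<\Lambda$, let $W$ be their hybridization, and put $H_0=H_\Lambda+K$. From now on $\psi_\sigma$ denotes the field of the added modes. Its norm is at most $\sqrt{2\Gamma\Lambda}$, so

$$\|(H_0+\Lambda)^{-1/2}W(H_0+\Lambda)^{-1/2}\|\le C\mu .\tag{A1}$$

The gap of $H_0$ is at least $\Lambda'$. The min–max principle and $SU(N)$ symmetry give (a) at $\Lambda'$, and also $H_{\Lambda'}+\Lambda'\ge\frac12(H_\Lambda+\Lambda')$. Splitting $X$ into its three nonzero blocks with respect to $P$ yields

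$$|X|_{\Lambda'}\le2\|t(X^\dagger,X)\|^{1/2}+2\|t(X,X^\dagger)\|^{1/2}+6\sqrt\rho\,|X|_\Lambda .\tag{A2}$$

**Expansion of $t$.** Replace $W$ by $zW$. For $|z|\le c\rho/\mu$, the Neumann series of the resolvent converges on the circle of radius $\Lambda'/2$ about zero. With the weights of (A1), the resolvent is $O(1/\rho)$ there.

Contour integration shows that the ground states and the reduced resolvent are analytic in $z$. It also shows that $t_{\Lambda'}(X,Y)$, written in the basis of continued ground states, is $O(|X||Y|/\rho)$. This matrix is even in $z$. By Cauchy's estimate, the terms beyond second order total $O(|X||Y|\mu^4\rho^{-5})$.

The second-order term is one integral over $\Lambda'<\epsilon<\Lambda$, with an integrand independent of $\Lambda'$. Its resolvents are $(H_\Lambda+\epsilon)^{-1}$ or $\bar PH_\Lambda^{-1}$. Their $\bar P$ parts have weighted norm at most 3, so the only singular piece is $P/\epsilon$. Because $PXP=0$, this piece can occur only in the middle, with one $W$ on each side. The normalization and energy-shift terms are regular.

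Setting $\epsilon=0$ in the two outer resolvents changes the integrand by a bounded amount. The four singular terms then combine into the product of

$$X_{\rm eff}=-P(XH_\Lambda^{-1}W+WH_\Lambda^{-1}X)P$$

and $Y_{\rm eff}$. Define $B(X,Y)=\Gamma\langle X_{\rm eff}\,\delta(K-\epsilon)\,Y_{\rm eff}\rangle$, averaged in the Fermi sea of the shell. This is independent of $\epsilon$, and we obtain

$$t_{\Lambda'}=t_\Lambda+\int_{\Lambda'}^{\Lambda}d\epsilon\Big[\frac B\epsilon+O\Big(\frac{\mu^2|X||Y|}{\Lambda}\Big)\Big]+O(\mu^4\rho^{-5}|X||Y|).\tag{A3}$$

From (4),

$$(d_\sigma)_{\rm eff}=\frac1\Gamma\sum_\nu\Theta_{\nu\sigma}\psi_\nu,\qquad (b^\dagger)_{\rm eff}=-\frac y\Gamma\sum_\nu|\Psi_\nu\rangle\langle\Phi_0|\,\psi_\nu ,$$

and $(X^\dagger)_{\rm eff}=(X_{\rm eff})^\dagger$. Omitting the obvious projectors in the last line, we find

$$B(d^\dagger_\sigma,d_{\sigma'})=\sum_\nu\Theta_{\sigma\nu}\Theta_{\nu\sigma'}=(Nj^2-2jv)e_{\sigma\sigma'}+v^2\delta_{\sigma\sigma'},$$
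$$B(d_{\sigma'},d^\dagger_\sigma)=\sum_\nu\Theta_{\nu\sigma'}\Theta_{\sigma\nu}=-2jv\,e_{\sigma\sigma'}+(j^2+v^2)\delta_{\sigma\sigma'},\tag{A4}$$
$$B(d_\sigma^\dagger,b^\dagger)=(Nj-v)y,\qquad B(b,b^\dagger)=Ny^2,\qquad B(b^\dagger,b)=y^2 .$$

**One step.** To advance from $\Lambda'$ to $\Lambda'e^{-u}$, with $0\le u\le1$, choose the reference scale $\Lambda=\Lambda'/\rho$ with $\rho=j^{1/6}$. Subtract the two instances of (A3). The bounded part of the integrand now contributes only over an interval of length $\rho\Lambda$.

The couplings at $\Lambda$ and $\Lambda'$ differ by a relative amount $O(j\ln(1/j))$, with $v$ measured against $j$. Using (b) and (c), we get

$$\delta j=Nj^2u+O(j^{13/6}),\qquad\delta v=j^2u+O(j^{13/6}),$$
$$\delta y=(Nj-v)yu+O(j^{7/6}y),\qquad\delta g=Ny^2u+O(j^{7/6}g).\tag{A5}$$

In the initial stretch, where $\Lambda'/\rho>\Lambda_0$, we use (A3) with $\Lambda=\Lambda_0$. The relative changes there are only $O(J\ln(1/J))$.

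**Summation.** Since $\delta j\approx Nj^2$ in a unit step, sums over the steps obey $\sum j^{7/6}=O(j^{1/6})$ and $\sum j^{1/6}=O(J^{-5/6})$. Put $L=\ln(\Lambda_0/\Lambda)$. Summing $\delta(1/j)$ and $\delta v$ gives

$$s=1-NJL+O(J^{1/6}),\qquad v=j(1-s)/N+O(j^{7/6}).\tag{A6}$$

Summing $\delta\ln y$ gives

$$\ln(y/J)=(1-N^{-2})\ln(j/J)+JL/N+O(j^{1/6}).$$

Inserting this into $\delta g$, we find

$$y^2=j^2F(s)\,[1+O(j^{1/6})],\qquad g=J\,r_{\rm ex}\,[1+O(j^{1/6})].\tag{A7}$$

These formulas imply (c), with constants depending only on $N$. Summing (A4) bounds the $t$'s in (A2) by $Cj$ for $X=d_\sigma$ and by $Cg$ for $X=b$, with $C$ independent of $A$. Then (A2) gives (b), which closes the induction.

**Pseudo-fermion weight.** Apply the same expansion to $\zeta=\langle\Psi_\sigma|f_\sigma^\dagger|\Phi_0\rangle$. Since $Pd_\sigma P=0$, its second-order integrand has no singular part and is $O(\mu^2/\Lambda)$. The remainder is $O(\mu^4\rho^{-4})$. Each step therefore changes $\zeta$ by $O(j^{7/6})$, and

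$$1-\zeta=O(j^{1/6}).\tag{A8}$$

## Appendix B: Green's functions

Choose $\Lambda$ so that $\tau\Lambda=j^{-1/20}$, and use units with $\Lambda=1$. The couplings at $\Lambda$ and at $1/\tau$ agree to the required accuracy.

Let $K$ and $W$ now refer to *all* modes with $|\epsilon|<1$. The bound (A1) still holds, and $\bar H=H_0+W'$ with $W'=W-EQ$ and $|E|\le C\mu$.

Put $\|\chi\|_\pm=\|(H_0+1)^{\pm1/2}\chi\|$. As maps from the $+$ norm to the $-$ norm, $W'$ has size $O(\mu)$ and $\hat X=\sqrt\Gamma X$ has size at most $|X|$.

Let $\Phi$ be $\Phi_0$ or $\Phi_1$. The equation $\bar H\Phi=0$ implies

$$\langle H_0\rangle\le C\mu,\qquad\|\bar P\Phi+H_0^{-1}WP\Phi\|_+=O(\mu^2).$$

Let $\phi$ be the part of $P\Phi$ with $K\le\kappa=j^{1/4}$. Markov's inequality gives $\|\Phi-\phi\|_+=O(j^{1/8})$. No other information on the screened ground state is needed.

Represent $e^{-\tau\bar H}$ by the resolvent on the rays leaving $-1/\tau$ at angles $\pm\pi/4$. There the resolvent of $H_0$ is $O(\tau)$ from the $-$ norm to the $+$ norm. The term of order $n$ in $W'$ is thus $O((C\mu\tau)^n)$, and

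$$e^{-\tau\bar H}\hat X\Phi=\Big[e^{-\tau H_0}\hat X-e^{-\tau H_0}\hat XH_0^{-1}W-\int_0^\tau du\,e^{-(\tau-u)H_0}W'e^{-uH_0}\hat X\Big]P\Phi+O(|X|\mu^2\tau^2).\tag{B1}$$

The vector $\hat XP\Phi$ lies in the range of $\bar P$. The first term, and the $\bar P$ components of the other two, are therefore exponentially small in $\tau$. In what remains we replace $P\Phi$ by $\phi$ and drop the modes $|\epsilon|<\kappa$ from $W$. This costs $O(\mu|X|\tau j^{1/8})$.

Every other mode either annihilates $\phi$ or creates an excitation of energy $\epsilon>\kappa$. Different modes give orthogonal states. Up to a factor $1+O(\kappa\tau)$, the second and third terms contain, respectively,

$$e^{-\tau\epsilon}(H_\Lambda+K+\epsilon)^{-1}\qquad\text{and}\qquad e^{-\tau\epsilon}\int_0^\tau e^{-u(H_\Lambda-\epsilon)}du ,$$

acting on the range of $\bar P$. For $\epsilon\le1/4$, both equal $e^{-\tau\epsilon}[H_\Lambda^{-1}+O(\epsilon+e^{-\tau/4})]$ in the weighted norms. For larger $\epsilon$, both are exponentially small.

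The leading parts combine into $X_{\rm eff}$, and the corrections have norm $O(\mu|X|\tau^{-3/2})$. With our choice of $\tau$, every error is $O(\mu|X|\tau^{-1/2}j^{1/20})$. Hence

$$\Gamma\,\|e^{-\tau\bar H}X\Phi\|^2=\frac{\langle\phi|B(X^\dagger,X)|\phi\rangle+O(\mu^2|X|^2j^{1/20})}{2\tau}.\tag{B2}$$

The left side is $\Gamma G(2\tau)$. After averaging over $\sigma$, Eq. (A4) gives $j^2-2jv/N+v^2$ for $X=d_\sigma$ and for $X=d^\dagger_\sigma$. It gives $Ny^2$ for $X=b^\dagger$ and $y^2$ for $X=b$. By (b) and (c), the error is a relative $O(j^{1/20})$ in each case. Equations (A6) and (A7) now yield (7), (9) and the boson part of (8).

By (A8), $f_\sigma^\dagger\Phi_0$ differs from $\Psi_\sigma$, with the added modes unexcited, by $O(j^{1/12})$. The latter state has $\langle\bar H\rangle\le C\mu$, so Jensen's inequality gives $G_f^+\simeq1$. Likewise, $\phi$ is close to a state with the level singly occupied and $H_c\le\kappa$. Since $\kappa\tau=j^{1/5}$, this gives $NG_f^-\simeq1$.

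Finally, for $\omega=E_0-\eta$ choose $\Lambda=\eta j^{-1/6}$. By (A1), $\bar H+\eta$ and $H_0+\eta$ agree as quadratic forms up to a factor $1+O(j^{1/3})$, and so do their inverses. The gap of $H_\Lambda$ then gives $\Gamma R_b\simeq g$ and $\eta R_f\simeq\zeta^2$. This completes the proof of Theorem 1.

## Appendix C: Skeleton diagrams in the Kondo limit

**Power counting.** The $n$ hardest lines group the vertices into *clusters*, which are maximal runs joined by covered segments. Ends of softer lines inside a cluster are its *legs*. In a skeleton diagram every cluster has a leg, except the completed diagram.

For a cluster with $q$ lines and $e$ legs, counting the alternating segments gives:

| Flanking segments | Internal $f$ segments |
|---|---|
| $f,f$ (with $e$ even) | $q+e/2-1$ |
| $f,b$ or $b,f$ (with $e$ odd) | $q+(e-1)/2$ |
| $b,b$ (with $e$ even) | $q+e/2$ |

So for $n<k$, the $n$ hardest lines cover at least $n$ segments of type $f$. Equality requires every cluster to be either of type $ff$ with two legs, or of mixed type with one leg. These clusters contain $q+1$ and $q$ segments of type $b$, respectively. This is the fact used in Theorem 3.

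Consider an integrand consisting of denominators $(\eta+E_i)^{-1}$ and bounded factors. Let $n+\delta_n$ be the number of denominators covered by the $n$ hardest lines. Put $x_n=\ln[\Lambda_0/(\eta+\epsilon_n)]$ and $L=\ell/J$. The contribution of one ordering is bounded by

$$C\Lambda_0^{-\delta_k}\int_{-C<x_1<\dots<x_k<L}d^kx\,\exp\Big[\delta_kx_k-\sum_{n<k}\delta_n(x_{n+1}-x_n)\Big].\tag{C1}$$

For $\Sigma_b$ we have $\delta_k=0$ and $\delta_n\ge0$. The integral is then $O(L^{k-1})$ unless the ordering is leading.

**The self-consistent solution.** Equations (5) at $\omega$ involve only lower energies, so they are of Volterra type. They have a unique solution with the bare behaviour at $\omega\to-\infty$, which can be continued while $R_f$ and $R_b$ remain finite. For $\eta\gtrsim\Lambda_0$, ordinary perturbation theory applies.

Work on a bounded range of $\ell$ on which $r$ is bounded. Suppose provisionally that

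$$|\partial_\omega\Sigma_f|\le\tfrac12,\qquad\eta|\partial_\omega\Sigma_b|\le\sqrt J\,\Lambda_0 .\tag{C2}$$

Then $R_f(\omega-E)\le2/(\eta+E)$ and $|\partial_\omega r|\le C(1/\Lambda_0+\sqrt J/\eta)$.

A diagram for $\Sigma_f$ has only $k-1$ segments of type $f$, all covered by the $k-1$ hardest lines. Differentiating one of them gives $\delta_{k-1}=1$ and $\delta_k=0$, and hence a contribution $O(J^kL^{k-1})=O(J)$. Differentiating a $b$ segment gives $O(J^{k+1/2}L^k)=O(\sqrt J)$.

Differentiating $\Sigma_b$ adds at most one denominator, so (C1) gives $\partial_\omega\Sigma_b=O(\Gamma/\eta)$. Both bounds improve on (C2), which therefore holds throughout by continuity.

It follows that $1/R_f(\omega-E)=\eta+E[1+O(\sqrt J)]$, and that

$$1/r=1+\eta/|\epsilon_d|-\Sigma_b/|\epsilon_d|+o(1).$$

Moreover, $\Sigma_b/|\epsilon_d|$ is uniformly Lipschitz in $\ell$. In a leading ordering, outside a region of vanishing relative volume, each $E_i$ may be replaced by the energy of the hardest line covering that segment. With $\ell_n=Jx_n$, this gives (13).

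By the Arzelà–Ascoli theorem, every sequence $J\to0$ has a subsequence converging to a solution of (14). That solution is unique, since $r$ and the iterated integrals in (13) obey a finite system of polynomial differential equations. Choosing the assumed bound on $r$ larger than the maximum of this solution, continuity extends the argument to any compact interval on which the solution is finite.

**Summing the leading orderings.** Let

$$-\sum_{\sigma\sigma'}(a\,e_{\sigma\sigma'}-p\,\delta_{\sigma\sigma'})\,c^\dagger_{\sigma'}c_\sigma$$

be the sum of all $ff$ clusters whose lines are harder than $\ell$, in units of $J$. Here $e_{\sigma\sigma'}=f^\dagger_\sigma f_{\sigma'}$. Let $Z$ be the corresponding sum of mixed clusters, including the bare vertex.

The next line must cover exactly one new $f$ segment. On each side of that segment it therefore spans one of three blocks:

- an $ff$ cluster;
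- a mixed cluster;
- two mixed clusters separated by a newly covered $b$ segment.

The third block acts as an $ff$ cluster with $a=h=\lambda Z^2r$ and $p=0$. The line must end on its outer leg, and so can only be a particle line.

Conversely, these rules produce only skeleton diagrams. A $\Sigma_f$ insertion would have fewer $f$ segments than lines. A $\Sigma_b$ insertion would have to close before any outside line covered it, and the rules close only the complete diagram.

The flavour sums are the matrix products in (A4). Per unit $\ell$ they give:

| Blocks joined | Contribution |
|---|---|
| Two $ff$ blocks, particle line | $2(a+h)p$ to $a'$, and $(a+h)^2+p^2$ to $p'$ |
| Two $ff$ clusters, hole line | $Na^2-2ap$ to $a'$, and $-p^2$ to $p'$ |
| An $ff$ and a mixed cluster | $(Na-p)Z$ to $Z'$ |
| Two mixed clusters | $NZ^2$ to $S'$ |

Adding these contributions gives (15), which completes the proof of Theorem 2.

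**The CTMA.** Cut a $b$ segment in a ring of the $fbf$ family. For $k\ge4$, every line of the resulting diagram covers at least two $f$ segments, so no ordering is leading. For $k=3$ the two families coincide.

Cutting a $bfb$ ring leaves a chain of $k-2$ short particle lines and two long hole lines. An ordering is leading exactly when the two long lines come last, in either order. The chain is built from the first row of the table with bare vertices, so

$$a'=2(a+r)p,\qquad p'=(a+r)^2+p^2 .$$

The two long lines give $S''=2N(Na-p)$. Setting $u_\pm=p\pm a$ yields (17).

## References

[1] S. E. Barnes, J. Phys. F **6**, 1375 (1976); P. Coleman, Phys. Rev. B **29**, 3035 (1984).

[2] N. E. Bickers, Rev. Mod. Phys. **59**, 845 (1987).

[3] E. Müller-Hartmann, Z. Phys. B **57**, 281 (1984).

[4] T. A. Costi, J. Kroha and P. Wölfle, Phys. Rev. B **53**, 1850 (1996); cond-mat/9507008.

[5] J. Kroha, P. Wölfle and T. A. Costi, Phys. Rev. Lett. **79**, 261 (1997).

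[6] S. Kirchner and J. Kroha, cond-mat/0202351.

[7] K. Fischer, cond-mat/9807134.

[8] I. Pasqua, A. Georges and J. Kaye, arXiv:2612.29734.

[9] S. Fujimoto, N. Kawakami and S.-K. Yang, J. Korean Phys. Soc. **29**, S136 (1996).

[10] D. L. Cox and A. E. Ruckenstein, Phys. Rev. Lett. **71**, 1613 (1993).

[11] P. W. Anderson, J. Phys. C **3**, 2436 (1970).

[12] A. A. Abrikosov, Physics **2**, 5 (1965); B. Roulet, J. Gavoret and P. Nozières, Phys. Rev. **178**, 1072 (1969).

[13] A. Yoshimori, Phys. Rev. **168**, 493 (1968).

[14] A. Pizzo, Ann. Henri Poincaré **4**, 439 (2003).

[15] K. Hepp, Commun. Math. Phys. **2**, 301 (1966).
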